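\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\e{{\rm e}}
\newcommand{\sect}[1]{\bigskip\bigskip\noindent #1.\ }
\newcommand{\result}[2]{\medskip\noindent(#1)\ {\it #2}\medskip}

\begin{document}

\hfill Claude. Autonomous unpublished manuscript

\bigskip

\begin{center}
{\large\bf Transitions between the two de Sitter phases and energy conditions in phantom/tachyon cosmology with conformal anomaly}
\end{center}

\begin{abstract}
A tachyon with either sign of kinetic energy, a scalar phantom and conformal quantum matter allow two de Sitter solutions, one driven by the anomaly and one by the classical fields. We determine when the universe can evolve from the first to the second, using the full higher-derivative Friedmann equation with a rolling tachyon. For widely separated phases this is possible if and only if the combination $2b+3b''$ of anomaly coefficients is negative. A one-parameter family of transitions then exists, with no slow-roll assumption. For the opposite sign a transition needs matter that violates the null energy condition. With phantom matter the ratio of the final to the initial Hubble rate must then exceed $(\sqrt7-1)/3$, and this number is optimal. We also classify the possible futures and derive energy condition bounds along the transitions. When the classical densities are small, the effective equation of state necessarily changes sign.
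\end{abstract}

\newpage

\noindent
1. Supernova observations show that the expansion of the universe is accelerating \cite{SN}, and it is natural to seek one model for this epoch and for early inflation. The dark energy may be a phantom \cite{Cald} or a tachyon with reversed kinetic term \cite{HL}, while inflation may be driven by the conformal anomaly \cite{Star}. Nojiri and Odintsov \cite{NO} combined these ingredients. They found two de Sitter solutions and proposed to identify them with the early and the late universe. On a fixed de Sitter background they also obtained energy condition bounds and a sign change of the effective equation of state. They did not examine whether any solution passes from one phase to the other.

Several parts of the dynamics are known. In vacuum or with a cosmological constant the problem reduces to a phase plane \cite{Star,Wada,Han}, and we claim nothing new for that case. The two de Sitter solutions exchange their linear stability when the $\Box R$ term changes sign \cite{PST}. Koksma and Prokopec \cite{KP} extended this to a cosmological constant plus a fluid with constant $w>-1$, and followed the evolution numerically. Phantom fluids, and a phantom scalar with exponential potential, were studied in \cite{HAE}. Carlson et al.\ \cite{Carl} proved general results for dark energy that classically leads to a future singularity or a little rip. These works do not decide whether the two phases are joined when the tachyon rolls. A rolling field does work on the gravitational mode, and can in principle drive it out of a linearly stable phase.

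In this letter we answer that question at the nonlinear level. Section 2 introduces a family of energy functions that control the work done by matter. Section 3 classifies the possible futures. Section 4 gives the obstruction to a transition, with its optimal constant. It applies in particular to the anomaly coefficients used in \cite{NO}. Section 5 constructs transitions for the other sign of the $\Box R$ term, and section 6 treats the energy conditions along them.

\sect{2} As in \cite{NO}, the tachyon action is
\be
S_\phi=-\int d^4x\sqrt{-g}\left\{V(\phi)\sqrt{1+\lambda g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi}+U(\phi)\right\},
\ee
with $\lambda=1$ for the usual tachyon and $\lambda=-1$ for the phantom/tachyon. The potentials are smooth, $V>0$, and we put $W\equiv V+U$. The anomaly is
\be
T=b\left(F+\tfrac23\Box R\right)+b'G+b''\Box R\ ,\qquad b'<0\ ,
\ee
where $F$ is the square of the Weyl tensor and $G$ is the Gauss-Bonnet invariant. Ordinary fields have $b>0$, and \cite{NO} takes $b''=0$. A finite $R^2$ term in the action shifts $b''$, so we leave it free.

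In the flat FRW metric, with $H=\dot a/a>0$, the conservation law $T=-4\rho_A-\dot\rho_A/H$ gives
\be
\rho_A=-6b'H^4+(2b+3b'')\left(2H\ddot H+6H^2\dot H-\dot H^2\right).
\ee
The integration constant is a radiation term, which we count as ordinary matter. Let $H_S^2=-1/(2\kappa b')$. We measure $t$ and $\phi$ in units of $1/H_S$, and densities and potentials in units of $3H_S^2/\kappa$. If $r$ denotes the classical density $\rho$ in these units, the equation $H^2=\kappa(\rho+\rho_A)/3$ becomes
\be\label{F}
\alpha\left(2H\ddot H+6H^2\dot H-\dot H^2\right)=r-H^2+H^4\ ,\qquad
\alpha\equiv\frac{2b+3b''}{6b'}\ .
\ee
The choice $b>0$, $b''=0$ has $\alpha<0$.

In the model, $r=r_\phi+r_C+r_m$. The ordinary matter density $r_m$ is a finite sum of non-negative terms proportional to $a^{-n}$, $n>0$. The scalar phantom has pressure equal to its density, so conservation gives $r_C=-C^2/(2a^6)$. For the tachyon,
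\be\label{rphi}
r_\phi=\frac{V}{\sqrt{1-\lambda\dot\phi^2}}+U\ ,\qquad
\dot r_\phi=-\frac{3\lambda HV\dot\phi^2}{\sqrt{1-\lambda\dot\phi^2}}\ ,\qquad
\lambda(r_\phi-W)\geq0\ ,
\ee
\be\label{eom}
\lambda\ddot\phi+\left(3\lambda H\dot\phi+\frac{V'}{V}\right)(1-\lambda\dot\phi^2)+\frac{U'}{V}(1-\lambda\dot\phi^2)^{3/2}=0\ .
\ee
Much of what follows holds for any classical source with $r\in C^1$. A source obeys the null energy condition (NEC) if $\dot r\leq0$. We call it phantom if $\dot r\geq0$.

For constant $r<1/4$, that is $\rho<\rho_c\equiv-3/(8b'\kappa^2)$, one recovers the two solutions of \cite{NO}:
\be
H_\pm(r)^2=\tfrac12\left(1\pm\sqrt{1-4r}\right).
\ee
Here $H_+$ is the quantum phase and $H_-$ the classical one. We say that a solution {\it starts in the quantum phase} if $(H,\dot H,r)\to(H_i,0,r_i)$ as $t\to-\infty$, with $H_i=H_+(r_i)$ and $0\leq r_i<1/4$. It is a {\it transition} if, in addition, $H>0$ for all $t$ and $(H,\dot H,r)\to(H_f,0,r_f)$ as $t\to\infty$, with $H_f=H_-(r_f)$ and $0<r_f<1/4$. Thus $0<H_f<1/\sqrt2<H_i\leq1$.

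Define
\be\label{h}
\Phi(H,r)=\frac{r}{2H}+\frac H2-\frac{H^3}{6}\ ,\qquad h=\frac{\alpha\dot H^2}{2H}+\Phi(H,r)\ .
\ee
Up to normalization, $\Phi$ is the potential used in \cite{Wada,HAE}. Since $\partial_H\Phi=(H^2-H^4-r)/(2H^2)$, it increases between $H_-$ and $H_+$ and decreases outside this interval. Eq.~(\ref{F}) gives $\dot h=-3\alpha\dot H^2+\dot r/(2H)$. The last term is the work done by matter, and it spoils the monotonicity of $h$. We control it by subtracting the potential at an arbitrary constant level $L>0$:
\be\label{K}
K_L\equiv h-\Phi(L,r)\ ,\qquad
\dot K_L=-3\alpha\dot H^2+\frac{\dot r}{2}\left(\frac1H-\frac1L\right).
\ee
For monotone $r$, the work term now has a fixed sign on each side of $H=L$. On the level itself,
\be\label{level}
K_L=\frac{\alpha\dot H^2}{2L}\qquad\mbox{when }H=L\ .
\ee
We also need the algebraic identity
\be\label{fac}
\Phi(x,r)-\Phi(\ell,r)=\frac{(x-\ell)^2(3-x^2-2x\ell-3\ell^2)}{6x}\qquad\mbox{for }r=\ell^2-\ell^4\ .
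\ee

For $\alpha\neq0$ it is convenient to use $N=\ln a$ and $y=H^{3/2}$, a variant of the variables of \cite{Star}. Primes on quantities other than the potentials denote $d/dN$. Then
\be\label{y}
y''+3y'+f=0\ ,\qquad f=\frac{3}{4\alpha}\,\frac{H^2-H^4-r}{H^{5/2}}=\frac{9}{4\alpha}\,\partial_y\Phi\ ,
\ee
\be\label{hy}
h=\frac{2\alpha}{9}y'^2+\Phi\ ,\qquad h'=-\frac{4\alpha}{3}y'^2+\frac{r'}{2H}\ .
\ee
The effective equation of state of all the sources together, including the anomaly, is
\be\label{w}
w=-1-\frac{2\dot H}{3H^2}=-1-\frac49\,\frac{y'}{y}\ .
\ee

\sect{3} We first find the possible futures for $\alpha\neq0$. We make the following assumption on the matter.

\medskip\noindent
(M) As long as the universe expands, $r\geq r_0>0$ and the total variation of $r$ stays bounded. The matter variables remain regular on any finite interval of $N$ on which $H$ is bounded away from $0$ and $\infty$.

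\medskip\noindent
For the usual tachyon, (M) holds if $\inf W>|r_C(0)|$. Indeed, $r_\phi$, $r_C$ and $r_m$ are then monotone and bounded, $|\dot\phi|<1$, and $(1-\dot\phi^2)^{-1/2}=(r_\phi-U)/V$ is bounded on finite time intervals. For the phantom/tachyon it holds if $\sup W<\infty$ and $r_\phi(0)>\max\{\sup U,|r_C(0)|\}$. In that case $r_\phi$ increases and is at most $\sup W$, and $\sqrt{1+\dot\phi^2}=1+(W-r_\phi)/(r_\phi-U)$ is bounded.

Let $\alpha>0$. Suppose that the solution enters the region
\be\label{run}
H>1\ ,\qquad y'>0\ .
\ee
There $(\e^{3N}y')'=-\e^{3N}f>0$, so it never leaves. Since $f$ grows only linearly with $y$, the solution exists for all later $N$. As $-f$ is bounded below by a positive constant, $y\to\infty$. The ratio $u=y'/y>0$ obeys
\[
u'=-u^2-3u+\frac{3}{4\alpha}+o(1)\ ,
\]
so it tends to the positive root of $u^2+3u=3/(4\alpha)$. Hence $H$ grows exponentially in $N$, and $\int dN/H$ converges. This is a Big Rip at finite $t$, with
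\be\label{wrip}
w\to-\frac13-\frac23\sqrt{1+\frac1{3\alpha}}\ ,
\ee
the value for the runaway solution known in vacuum \cite{NPSS}.

If the solution never enters (\ref{run}), then $H\leq H_{\max}\equiv\max\{1,H(0)\}$. With $c=H_{\max}^3/6$, eq.~(\ref{hy}) gives
\[
h+c\geq\frac{2\alpha}{9}y'^2+\frac{r_0}{2H}\ ,\qquad (h+c)'\leq\frac{|r'|}{r_0}\,(h+c)\ .
\]
By Gronwall's inequality $h$ is bounded. So $y'$ is bounded and $H$ stays away from zero.

Now let $\alpha<0$. For $H^2\leq r_0/2$ the function $f$ is bounded below by a positive constant. If the solution is ever in $H^2<r_0/2$ with $y'<0$, then $y'$ stays below a negative constant. So $y$ reaches zero, in the finite time $\int y^{-2/3}|y'|^{-1}dy$. Otherwise $H\geq\min\{H(0),\sqrt{r_0/2}\}$. Then $(-h)'\leq|r'|/(2H)$ shows that $-h=\frac29|\alpha|y'^2-\Phi$ is bounded above. Since $-\Phi\to\infty$ as $H\to\infty$, both $H$ and $y'$ are bounded.

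In the two bounded cases the solution exists for all $N>0$ and $t>0$, and $r$ has a limit $r_f$. Eq.~(\ref{hy}) gives $\int y'^2dN<\infty$. We use Barbalat's lemma: if a function has a finite limit and a uniformly continuous derivative, then the derivative tends to zero. Applied to $\int y'^2dN$ it gives $y'\to0$, and applied to $y'$ it gives $y''\to0$. Therefore $H^2-H^4\to r_f$. The roots of this equation are isolated, so $H$ converges to one of them. We have shown:

\result{I}{Assume (M) and $\alpha\neq0$. An expanding solution tends to $H_+(r_f)$ or $H_-(r_f)$ with $\dot H\to0$, with only the following exceptions. For $\alpha>0$ it may end in the Big Rip (\ref{wrip}), which happens exactly when it enters (\ref{run}). For $\alpha<0$ its expansion may stop in finite time.}

In particular there are no limit cycles and no chaotic attractors. If the density saturates above $\rho_c$, the exceptional outcome is the only one, although the classical solution would be regular. This extends the conclusion reached in \cite{Carl} for the big and little rips to bounded densities, with the exact threshold.

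There is also an explicit criterion for reaching the classical phase. Let $\alpha>0$ and $\dot r\leq0$, and suppose that at some time $r<1/4$ and
\be\label{trap}
H<L\ ,\qquad K_L<0\ ,\qquad\mbox{where $L=H_+(r)$ at that time.}
\ee
By (\ref{K}), $K_L$ does not increase while $H<L$. By (\ref{level}), $H$ can then neither reach $L$ nor tend to it. Since $H_+(r_f)\geq L$, result (I) gives $H\to H_-(r_f)$.

\sect{4} Consider now $\alpha\leq0$. By (\ref{level}), $H$ can reach a level $L$ only with $K_L\leq0$.

We begin with arbitrary matter. Let $\Delta=\int_{t>0}\max(\dot r,0)\,dt$ be the total rise of the density. While $H>L$, eq.~(\ref{K}) gives $\dot K_L\geq-\max(\dot r,0)/(2L)$. So a solution with $H(0)>L$ can reach $L$ only if $\Delta\geq2LK_L(0)$, that is,
\be\label{budget}
r(0)+\Delta\geq2Lh(0)-L^2+\tfrac13L^4\ .
\ee
In the quantum phase $h=H_i-\frac23H_i^3\geq\frac13$. For $L=(\sqrt3-1)/2\approx0.37$ the right side is then at least $(2\sqrt3-3)/4\approx0.116$. In the model, the left side is at most $\sup r_\phi+r_m(0)$ for every $C$, because the rise of $r_C$ is at most $-r_C(0)$. Hence:

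\result{II}{Let $\alpha\leq0$, and let the classical densities be small compared with $\rho_c$, as in the scenario of \cite{NO}. A universe that begins in or near the quantum phase keeps $H>(\sqrt3-1)/2$ throughout its evolution. The precise condition is that (\ref{budget}) fail for this $L$.}

For monotone $r$ no smallness is needed. Take a solution that starts in the quantum phase. Then
\[
K_L(-\infty)=\Phi(H_i,r_i)-\Phi(L,r_i)>0\qquad\mbox{for all }L>1/\sqrt2\ ,\quad L\neq H_i\ .
\]
If $\dot r\leq0$, choose $L<H_i$. Then $K_L$ is non-decreasing while $H>L$, so $H$ never reaches $L$. Letting $L\to H_i$ gives $H\geq H_i$ at all times. If $\dot r\geq0$, the same argument with $L>H_i$ gives $H\leq H_i$ at all times.

So only the phantom case can give a transition. It cannot do so for $\alpha=0$, because $r=H^2-H^4$ would have to rise to $1/4$ and fall again. For $\alpha<0$, the bound $H\leq H_i$ makes $K_{H_i}$ non-decreasing. It starts from zero and is not constant. Therefore $\Phi(H_f,r_f)>\Phi(H_i,r_f)$, which by (\ref{fac}) reads
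\be\label{sharp}
H_i^2+2H_iH_f+3H_f^2>3\ .
\ee

We now show that (\ref{sharp}) is also sufficient. Take any $H_f<1/\sqrt2<H_i\leq1$ that satisfy it. Then $H_i^2+H_f^2>1$, and so $r_f>r_i$. Let $H=H_i$ and $r=r_i$ for $N\leq0$. Let $r$ rise smoothly to $r_f$ on $0\leq N\leq\delta$ and stay there. Call a value $\alpha<0$ {\it falling} if $H$ drops below $H_f$. Call it {\it trapped} if $K_{H_f}>0$ at some $N\geq\delta$, with $H>H_f$ until then. Both sets are open. They are disjoint, since $K_{H_f}$ is non-decreasing for $N\geq\delta$.

First take the sharp step, $\delta=0$. In the variable $\tau=N/\sqrt{|\alpha|}$, eq.~(\ref{y}) reads
\[
y_{\tau\tau}+3\sqrt{|\alpha|}\,y_\tau=\tfrac94\,\partial_y\Phi\ .
\]
Without the friction term, $\frac29y_\tau^2=\Phi(H,r_f)-\Phi(H_i,r_f)$. By (\ref{sharp}) this is positive on $H_f\leq H<H_i$, so $H$ crosses $H_f$ at finite $\tau$. Thus small $|\alpha|$ is falling. For large $|\alpha|$, $H$ decreases from $H_i$ towards $H_+(r_f)$ with $|y'|\leq\frac13\max|f|=O(1/|\alpha|)$. It reaches or approaches that value with
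\[
K_{H_f}=\Phi(H_+(r_f),r_f)-\Phi(H_f,r_f)-O(1/|\alpha|)>0\ .
\]
Thus large $|\alpha|$ is trapped.

Fix one value of each kind. They keep their character for small $\delta>0$, because solutions depend continuously on $r(N)$ in the $L^1$ norm. Take $\delta$ so small that also $H>H_f$ on $[0,\delta]$ for all intermediate $\alpha$. By connectedness, some intermediate $\alpha$ is neither falling nor trapped. Its solution cannot touch $H_f$, since for $N\geq\delta$ a tangency is an equilibrium point. So $H>H_f$ and $K_{H_f}\leq0$ for all $N\geq\delta$. By (I) it tends to a de Sitter solution, and the sign of $K_{H_f}$ excludes $H_+(r_f)$. It is therefore a transition.

Since $H_i\leq1$, eq.~(\ref{sharp}) implies $1+2\xi+3\xi^2>3$ for $\xi=H_f/H_i$. Altogether:

\result{III}{For $\alpha\leq0$ and matter obeying the NEC, a solution that starts in the quantum phase never has $H<H_i$. With phantom matter there is no transition for $\alpha=0$. A pair $(H_i,H_f)$ is joined by a transition for some $\alpha<0$ and some phantom source if and only if (\ref{sharp}) holds. In particular
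\be\label{ratio}
\frac{H_f}{H_i}>\frac{\sqrt7-1}{3}\approx0.549\ ,
\ee
and the constant is optimal.}

So a phantom can push the universe out of the linearly stable quantum phase and into the classical one, but it cannot create a hierarchy between them.

\sect{5} We turn to $\alpha>0$ and put $r_C=r_m=0$ for the moment. The tachyon should move between two critical points of $W$, downhill for $\lambda=1$ and uphill for $\lambda=-1$. We assume the following.

\medskip\noindent
(P) There are $\phi_i<\phi_e$ with $W(\phi_i)=W(\phi_e)\equiv r_i$, $W'(\phi_i)=0$ and $\lambda W''(\phi_i)<0$. Between them $W$ has exactly one critical point $\phi_f$, which is non-degenerate, and we put $r_f\equiv W(\phi_f)$. On $[\phi_i,\phi_e]$ one has $0<W<1/4$. For $\lambda=-1$ one also has $U<r_i$ there, which is automatic if $U$ is constant.

\medskip\noindent
Eqs.~(\ref{F}) and (\ref{eom}) form an autonomous system for $(H,\dot H,\phi,\dot\phi)$. It has the equilibria $P_i=(H_i,0,\phi_i,0)$ and $P_f=(H_f,0,\phi_f,0)$, where $H_i=H_+(r_i)$ and $H_f=H_-(r_f)$. At each of them the linearized equations decouple:
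\be\label{lin}
\alpha(\delta\ddot H+3H\delta\dot H)=(2H^2-1)\,\delta H\ ,\qquad
\delta\ddot\phi+3H\delta\dot\phi=-\lambda\frac{W''}{V}\,\delta\phi\ .
\ee
Thus $P_f$ is an attractor, and its basin is open. The point $P_i$ has a two-dimensional unstable manifold, with local coordinates $H-H_i$ and $\phi-\phi_i$. The planes $\phi=\phi_{i}$, $\dot\phi=0$ and $\phi=\phi_{f}$, $\dot\phi=0$ are invariant.

On the unstable manifold take a small half circle $\Gamma(s)$, $0\leq s\leq1$, centred at $P_i$, with $H>1/\sqrt2$ on it and $\phi>\phi_i$ for $0<s<1$. It is transverse to the flow. Its ends have the tachyon frozen at $\phi_i$, with $H<H_i$ at $s=0$ and $H>H_i$ at $s=1$. Every solution through $\Gamma$, taken at $t=0$, starts in the quantum phase.

For $0<s<1$, eq.~(\ref{rphi}) gives
\be\label{conf}
\lambda r_f\leq\lambda W(\phi(t))\leq\lambda r(t)\leq\lambda r(0)<\lambda r_i\qquad(t\geq0)\ .
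\ee
So $\phi$ stays in a compact part of $(\phi_i,\phi_e)$. The relation $\sqrt{1-\lambda\dot\phi^2}=V/(r-U)$ keeps $\dot\phi$ in a compact part of its range, and (M) holds. If $H$ tends to a positive limit, then $\int\dot\phi^2dt<\infty$ by (\ref{rphi}). Barbalat's lemma gives $\dot\phi\to0$ and then $\ddot\phi\to0$. By (\ref{eom}) we get $W'(\phi)\to0$, so $\phi\to\phi_f$.

One might let $H$ fall first and the field roll afterwards. For $\lambda=-1$ this is hard to control, because the work $\dot r/(2H)$ is then positive and is large at small $H$. Instead we select solutions on which the field settles first, by a shooting argument of Wa\.zewski type \cite{Waz}. Define
\begin{align*}
{\cal S}_-&=\{s:\ H<1/\sqrt2\ \mbox{at some }t>0\}\ ,\\
{\cal S}_+&=\{s:\ \mbox{the solution enters (\ref{run}), with $H>1/\sqrt2$ until then}\}\ .
\end{align*}
These sets are open in $[0,1]$ and disjoint. At $s=0$, $K_{H_i}$ has decreased from its initial value zero. So (\ref{trap}) holds, $H\to H_-(r_i)$, and $0\in{\cal S}_-$. At $s=1$, $H$ increases for ever and has no equilibrium to approach, so $1\in{\cal S}_+$. Hence
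\[
s_*=\sup\{s:\ [0,s]\subset{\cal S}_-\}
\]
lies in $(0,1)$ and belongs to neither set.

The solution $s_*$ has $H\geq1/\sqrt2$. It cannot touch this level, because at a tangency (\ref{F}) would give $2\alpha H\ddot H=r-1/4<0$. Since $s_*\notin{\cal S}_+$, it never enters (\ref{run}). By (I) and the preceding remarks it converges to $(L,0,\phi_f,0)$, where from now on $L=H_+(r_f)$. In particular $K_L\to0$ along it.

For $s<s_*$ let $t_s$ be the first time at which $H=1/\sqrt2$. By continuous dependence, $t_s\to\infty$ as $s\to s_*$. Before $t_s$, eq.~(\ref{K}) gives $\dot K_L\leq|\dot r|$. Since $r$ is monotone and obeys (\ref{conf}), for any $t_1<t_s$ we have
\[
|r_f-r(t_s)|\leq|r_f-r(t_1)|\ ,\qquad K_L(t_s)\leq K_L(t_1)+|r_f-r(t_1)|\ .
\]
Let first $s\to s_*$ and then $t_1\to\infty$. This gives $r(t_s)\to r_f$ and $\limsup K_L(t_s)\leq0$. The first relation, with (\ref{conf}) and (\ref{rphi}), forces $(\phi,\dot\phi)(t_s)\to(\phi_f,0)$. The second bounds $\dot H(t_s)$.

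So, along a sequence $s\to s_*$, the state at $t_s$ converges to a point $Q$ with the tachyon frozen at $\phi_f$, with $H=1/\sqrt2<L$ and with $K_L\leq0$. This point is not an equilibrium. On the solution through it, $K_L$ therefore becomes negative at once, and (\ref{trap}) applies. Thus $Q$ lies in the basin of $P_f$. The basin is open, so it contains $\Gamma(s)$ for an open interval of $s$. Combining this with (III), we obtain the main result:

\result{IV}{Let the potential satisfy (P). If $\alpha>0$, there is a one-parameter family of solutions, regular for all $t$, that run from the quantum phase $P_i$ to the classical phase $P_f$. If $\lambda=1$, or if $\lambda=-1$ and $H_f/H_i\leq(\sqrt7-1)/3$, there is no such solution for $\alpha\leq0$. In these cases the two phases are joined if and only if $2b+3b''<0$.}

No restriction was placed on the steepness of $W$ or on the size of $\alpha>0$. If $r_C$ and the terms of $r_m$ are added as variables, they obey equations $\dot x=-nHx$, and $P_f$ remains an attractor. So the outcome survives a sufficiently small admixture of scalar phantom and ordinary matter at any finite time.

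For $\lambda=1$ the second critical point is not needed. Suppose only that $\phi_i$ is a non-degenerate maximum with $W(\phi_i)<1/4$, and that $W$ has a positive lower bound for $\phi\geq\phi_i$. The field stays in this half line because $W\leq r<r_i$. The open condition (\ref{trap}) holds at $\Gamma(0)$, and hence at $\Gamma(s)$ for small $s>0$. These solutions are transitions. This covers the runaway potential $V=V_0(1+\phi/\phi_0)\e^{-\phi/\phi_0}$ considered in \cite{NO}, with a constant $U>0$ and $V_0+U<1/4$.

\sect{6} Finally we examine the energy conditions for the total source along a transition with $\alpha>0$. The total density $3H^2/\kappa$ is positive. So the null and weak conditions mean $w\geq-1$, the dominant condition (DEC) means $|w|\leq1$, and the strong condition (SEC) means $w\geq-1/3$.

Let the classical matter obey the NEC, and suppose that
\be\label{astar}
\alpha\geq\alpha_*\equiv\frac49\left(\frac1{H_f^2}-2\right).
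\ee
Eq.~(\ref{y}) has the form of a travelling-wave equation, and we adapt the comparison method of \cite{KPP} to a moving equilibrium. Put $z=y-H_-(r)^{3/2}$. For $H\geq H_-$ we have
\[
H^2-H_-^2\leq\tfrac43H^{1/2}z\ ,\qquad H_+^2-H^2\leq1-2H_-^2\ .
\]
The first inequality follows by integrating $2x\leq2H^{1/2}x^{1/2}$ from $H_-$ to $H$. Since $H^2-H^4-r=(H^2-H_-^2)(H_+^2-H^2)$ and $H_-\geq H_f$, we obtain
\[
f\leq\frac{1-2H_-^2}{\alpha H_-^2}\,z\leq\frac94\,z\qquad(z\geq0)\ .
\]
Let $\zeta=y'+\frac32z$. Because $H_-(r)$ is non-increasing, $z'\geq y'$. While $z\geq0$, this gives
\[
z'\geq\zeta-\tfrac32z\ ,\qquad \zeta'\geq-\tfrac32\zeta+\tfrac94z-f\geq-\tfrac32\zeta\ .
\]
Both $z$ and $\zeta$ are positive in the far past, so they stay positive. Hence $-y'<\frac32y$, and (\ref{w}) gives $w<-1/3$.

Whenever $H<H_i$ we also have $H_-(r)<H<H_+(r)$, so $\e^{3N}y'$ decreases. Therefore $y'<0$, and $w>-1$, once $H$ has dropped below $H_i$. Conversely, if $\alpha<\alpha_*$ and the tachyon is frozen, (\ref{lin}) shows that the end point is a focus. Then $\dot H$ changes sign infinitely often. Thus:

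\result{V}{For matter obeying the NEC and $\alpha\geq\alpha_*$, every transition accelerates at all times, so the SEC never holds. Once $H<H_i$, one has $-1<w<-1/3$, and the other three conditions hold. The threshold is sharp: for a frozen tachyon and $0<\alpha<\alpha_*$, $w$ crosses $-1$ infinitely often.}

The scenario of \cite{NO} lies in the opposite regime, where $\alpha H_f^2$ is very small. Let the matter be arbitrary, with $r\leq\ell^2-\ell^4$ for some $\ell\leq1/4$. Then $H_f\leq\ell$. Put $\sigma=\frac94(1+\sup w)$, so that $-y'\leq\sigma y$.

Take $L$ slightly above $\ell$. Consider the stretch between the first arrival at $H=L$ and the last earlier time at which $H=2L$. On it $f>0$, hence $y'<0$ and
\[
\frac{d}{dy}\,\frac{y'^2}{2}=3|y'|-f\ .
\]
Integrate over $L^{3/2}\leq y\leq(2L)^{3/2}$. Replacing $r$ by $L^2-L^4$ only lowers $f$, so (\ref{y}) and (\ref{fac}) give
\[
\frac{\sigma^2L^3}{2}+\frac{21\sigma L^3}{2}\geq\int f\,dy\geq\frac{9}{4\alpha}\,\frac{L(3-11L^2)}{12}\ .
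\]
Letting $L\to\ell$, we find
\be\label{sig}
\sigma^2+21\sigma\geq\frac{3(3-11\ell^2)}{8\alpha\ell^2}\geq\frac{6}{7\alpha\ell^2}\ .
\ee
The values $\sup w=0$ and $\sup w=1$ correspond to $\sigma=9/4$ and $\sigma=9/2$. Hence:

\result{VI}{Every transition with $r\leq\ell^2-\ell^4$ and $\ell\leq1/4$ obeys (\ref{sig}), whatever the matter. If $\alpha\ell^2\leq1/62$, then $w$ passes from $-1$ to positive values and back. If $\alpha\ell^2\leq1/134$, the DEC is violated as well.}

The mechanism is the oscillating scalar mode of \cite{Star}. The bound (\ref{sig}) shows that no choice of small classical sources can suppress it. In \cite{NO} the sign change of $w$ required a balance between the phantom, the tachyon and the anomaly. Along a transition with small classical densities it cannot be avoided.

To summarize, the existence of two de Sitter solutions does not by itself give a universe with two accelerating epochs. With $b>0$ and $b''=0$, the proposed history cannot occur. With $2b+3b''<0$ it occurs for both kinds of tachyon. These statements concern flat homogeneous solutions of the higher-derivative equation (\ref{F}) with constant anomaly coefficients. They do not address inhomogeneous perturbations or particle production, and they leave open an exit caused by a change of the coefficients as massive fields decouple \cite{PST,NPSS}.

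\end{document}
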